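\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Gp}{G_{n,p}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Frieze--Reed clique cover theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
For a graph $G$, let $\theta_1(G)$ be its {\em clique cover number}: the size
of a smallest family of cliques such that every edge of $G$ lies in one of
them. Our subject is the binomial random graph $\Gp$ with $0<p<1$ fixed, and
\whp\ means with probability tending to $1$ as $n\to\infty$. For $p=1/2$,
Bollob\'as, Erd\H{o}s, Spencer and West \cite{BESW} found the order of
$\theta_1(\Gp)$ to within a factor $\ln\ln n$. Frieze and Reed \cite{FR} closed
the gap, for every fixed $p$, and Guo, Patton and Warnke \cite{GPW} extended
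their result to clique partitions and to $p\to0$. The proofs in \cite{FR,GPW}
select random cliques over many rounds and must show that the uncovered edges
stay pseudo-random throughout. We use a direct, deterministic construction to
prove

\begin{theorem}[Frieze and Reed]\label{th1}
For each fixed $p\in(0,1)$ there are $c_1,c_2>0$ for which \whp
\[
\frac{c_1n^2}{(\ln n)^2}\leq\theta_1(\Gp)\leq\frac{c_2n^2}{(\ln n)^2}.
\]
\end{theorem}

The construction combines two known ideas. For graphs of bounded independence
number, Nguyen, Scott, Seymour and Thomass\'e \cite[Section 2]{NSST} use a
Ramsey bound to cover the vertices by cliques $A$, and then cover the edges by
the cliques consisting of one vertex and its neighbours in one $A$. In $\Gp$
that approach uses $O(n^2/\ln n)$ cliques. We save the second logarithm by
grouping together vertices with the same neighbours in $A$. This grouping is
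Lupanov's device \cite{L} for partitioning edges into complete bipartite
graphs; see \cite{KPSS} for a recent account. As far as we know, the
combination is new.

\medskip\noindent
{\bf Remark 1:} the upper bound uses only one property of $\Gp$, that its
independent sets have size $O(\ln n)$. The proof gives
$\theta_1(G)=O(n^2/(\ln n)^2)$ for {\em every} $n$-vertex graph with this
property.

\section{Proof of Theorem \ref{th1}}
Let $G=\Gp$ have vertex set $V$, take $n$ large, and put
\[
q=\max\{p,1-p\},\qquad \gamma=\frac{3}{\ln(1/q)},\qquad
s=\lceil\gamma\ln n\rceil .
\]
We start with the first moment estimate of Erd\H{o}s \cite{E}. As
$q^s\leq n^{-3}$, the expected number of sets of $s+1$ vertices that are
cliques or independent sets is at most
\[
2n^{s+1}q^{s(s+1)/2}\leq 2n^{-(s+1)/2}=o(1).
\]
So \whp\ all cliques and independent sets of $G$ have at most $s$ vertices.

By Chebyshev's inequality, $G$ has at least $pn^2/4$ edges \whp. A clique on at
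most $s$ vertices contains at most $s^2/2$ of them, so \whp\
$\theta_1(G)\geq pn^2/(2s^2)$. This is the usual lower bound, and we can take
$c_1=p/(3\gamma^2)$.

For the upper bound, let $k$ be a positive integer, to be chosen as a small
multiple of $s$. To {\em split} a set $U\subseteq V$, remove cliques of size
$k$ from it one after another for as long as possible, and then regard each
remaining vertex as a clique of size one. This partitions $U$ into cliques of
size at most $k$, which we call its {\em pieces}.

We first split $V$. Each piece $A$ sorts the vertices into at most $2^k$
classes according to their neighbours in $A$, and we split each class as well.
The vertices of a piece $B$ of a class all have the same neighbours in $A$, so
a single clique covers every edge between $A$ and $B$. In the formal
description below, $N[v]$ consists of $v$ and its neighbours.

\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
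{\bf Algorithm} SPLIT-COVER\\
\> $\cC:=\emptyset$; split $V$;\\
\> {\bf for} each piece $A$ of $V$ and each $T\subseteq A$ {\bf do}\\
\>\> split $V_{A,T}:=\{v\in V: N[v]\cap A=T\}$;\\
\>\> {\bf for} each piece $B$ of $V_{A,T}$, add $T\cup B$ to $\cC$;\\
\> {\bf return} $\cC$.
\end{tabbing}

\begin{lemma}\label{lem1}
Let $s,k\geq1$ be integers, and let $G$ be any $n$-vertex graph with no
independent set of size $s+1$. Then $\cC$ is a family of cliques covering the
edges of $G$, and
\[
|\cC|\leq\left(\frac nk+2^k\binom{s+k}{k}\right)^2 .
\]
\end{lemma}

Section \ref{sec3} proves the lemma. To deduce the theorem we need only choose
$k$. Since $\eps\ln(4e/\eps)\to0$ as $\eps\to0$, we can fix
$\eps=\eps(p)\in(0,1)$ with $\gamma\eps\ln(4e/\eps)<1/2$. Let
$k=\lceil\eps s\rceil=(1+o(1))\gamma\eps\ln n$. Then $(s+k)/k\leq2/\eps$, and so
for large $n$
\[
2^k\binom{s+k}{k}\leq\left(\frac{2e(s+k)}{k}\right)^k
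\leq\left(\frac{4e}{\eps}\right)^k\leq\sqrt n .
\]
By Lemma \ref{lem1}, \whp
\[
\theta_1(G)\leq\left(\frac nk+\sqrt n\right)^2
=(1+o(1))\frac{n^2}{(\gamma\eps\ln n)^2}.
\]
This proves Theorem \ref{th1}, with $c_2=2/(\gamma\eps)^2$. \qed

\section{Proof of Lemma \ref{lem1}}\label{sec3}
Each member $T\cup B$ of $\cC$ is a clique, because $T\subseteq A$ and $B$ are
cliques and $T\subseteq N[v]$ for every $v\in B$. Given an edge $uv$, let $A$
be the piece of $V$ containing $u$, let $T=N[v]\cap A$, and let $B$ be the
piece of $V_{A,T}$ containing $v$. Then $u\in T$, so $T\cup B$ covers $uv$.

To count the cliques we use the Ramsey bound of Erd\H{o}s and Szekeres
\cite{ES}, whose standard proof we include.

\begin{lemma}\label{lem2}
For integers $s,k\geq0$, every graph with at least $\binom{s+k}{k}$ vertices
has an independent set of size $s+1$ or a clique of size $k+1$.
\end{lemma}
\begin{proof}
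We use induction on $s+k$. If $s=0$ or $k=0$, a single vertex will do.
Otherwise, by Pascal's identity, any vertex $v$ has at least
$\binom{s+k-1}{k-1}$ neighbours or at least $\binom{s+k-1}{k}$ non-neighbours
other than itself. Accordingly, apply the case $(s,k-1)$ to the neighbours or
the case $(s-1,k)$ to the non-neighbours. The resulting set, with $v$ added if
necessary, is as required.
\end{proof}

Put $R=\binom{s+k}{k}$. When a set $U$ is split, the vertices left at the end
contain no clique of size $k$ and no independent set of size $s+1$. By Lemma
\ref{lem2} there are fewer than $R$ of them, so $U$ has at most $|U|/k+R$
pieces.

In particular, there are at most $n/k+R$ choices of $A$. For each of them, the
sets $V_{A,T}$ partition $V$ into at most $2^k$ classes, so the number of
cliques added for $A$ is at most
\[
\sum_{T\subseteq A}\left(\frac{|V_{A,T}|}{k}+R\right)\leq\frac nk+2^kR .
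\]
Hence $|\cC|\leq(n/k+R)(n/k+2^kR)\leq(n/k+2^kR)^2$. \qed

\end{document}
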